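# A short proof of the Wronskian formulas for rational solutions of periodic dressing chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez-Ullate, Grandati, Lombardo and Milson classified cyclic Maya diagrams and used them to construct rational solutions of periodic dressing chains from Hermite and Laguerre determinants. We prove their three theorems by one short, self-contained argument. It has three steps: a linear equation for sets, a commutator, and a product of two differential operators. It needs no equivalence theorem for pseudo-Wronskians, and the Laguerre parameter stays fixed throughout.

## 1. Introduction

The dressing chain of period $p$ and shift $\Delta\neq0$ is the system

$$
-(w_i+w_{i+1})'+w_{i+1}^2-w_i^2=\varepsilon_i-\delta_{ip}\Delta
\qquad(1\le i\le p,\quad w_{p+1}=w_1). \tag{1}
$$

It gives Painlevé IV for $p=3$, Painlevé V for $p=4$, and their higher order analogues for larger $p$ [1, 2].

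Gómez-Ullate, Grandati, Lombardo and Milson [3] proved three theorems:

* Theorem 1 classifies cyclic Maya diagrams.
* Theorem 2 attaches to each such diagram rational solutions of (1), given by Hermite Wronskians.
* Theorem 3, called Theorem 4 in their text, attaches to pairs of such diagrams solutions of even period, given by Laguerre pseudo-Wronskians.

### Known proofs

In [3] the classification comes from an analysis of the discontinuities of a spin sequence. The two constructions are then carried out separately. Each quotes Crum's formulas [4], extended to repeated seed functions. Each also quotes an equivalence theorem describing how the determinant changes when a diagram is translated: [5] for Hermite and [6] for Laguerre. The Laguerre theorem, treated also in [7] and recently in [8], translates the two diagrams independently. This changes both the Laguerre parameter and a gauge factor.

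Clarkson, Gómez-Ullate, Grandati and Milson [9] reorganized the Hermite case using genus and interlacing, again relying on [5]. The shortest version of that combinatorics I know is in [10], and [11] gives a bilinear treatment of the Hermite case. Earlier, Tsuda [12] had solved the chain in terms of universal characters. For odd $p$ the Hermite solutions are now known to be all the rational solutions [13]. Completeness is only conjectured in [3] and is not considered here.

### What is new

The contribution is the proof, which simplifies the known ones in three ways.

1. **The Hermite and Laguerre cases become one argument.** We label a seed function by its leading exponent instead of its polynomial degree. A pair of Maya diagrams is then a single set, and one formula replaces the six solution formulas of [3].
2. **The equivalence theorems are not needed.** To close the chain, one only has to translate both diagrams together. A single operator $T$ does this at a fixed value of the parameter, and the required identity follows by comparing the kernels of two monic operators.
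3. **The classification becomes a formula.** Cyclicity is a linear equation with respect to symmetric difference, and we write down its unique solution.

The tools are classical. Our seed functions are the ordinary and radial heat polynomials [14, 15]. Step 2 below is the invariant-subspace form of Crum's argument (see [16, Proposition 1]), proved here in full. Up to conjugation, $T$ is the usual lowering operator of the oscillator; see [17] for its use with rational extensions. In the Hermite case, Step 3 is the familiar argument from $H_n'=2nH_{n-1}$.

Sections 2 and 3 contain the theorem and its whole proof. Section 4 translates it into the notation of [3] and corrects an indexing slip in the Laguerre formulas printed there.

## 2. The theorem

Let $\mathbb N=\{0,1,2,\dots\}$ and $\partial=d/dx$, and let $\triangle$ denote symmetric difference. All functions are meromorphic on $\operatorname{Re}x>0$. Fix $\omega\in\mathbb C\setminus\{0\}$, put $D=\partial^2-g/x^2$, and choose one row of the table, where $\alpha\in\mathbb C\setminus\mathbb Z$.

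| Case | $d$ | $B$ | $g$ | $T$ |
|---|---|---|---|---|
| Hermite | $1$ | $\{0\}$ | $0$ | $\partial$ |
| Laguerre | $2$ | $\{\frac12+\alpha,\ \frac12-\alpha\}$ | $\alpha^2-\frac14$ | $D$ |

In both cases $T$ is monic of order $d=|B|$ with no $\partial^{d-1}$ term, $D$ is a power of $T$, and

$$
Tx^s=\kappa_s\,x^{s-d},\qquad \kappa_s=\prod_{b\in B}(s-b). \tag{2}
$$

Put $\Lambda=B+d\mathbb Z$, $\Lambda_+=B+d\mathbb N$ and $\Lambda_-=\Lambda\setminus\Lambda_+$. The seed functions are

$$
\varphi_s=e^{-D/(2\omega)}x^s\qquad(s\in\Lambda_+).
$$

The exponential series terminates by (2).

A *diagram* is a subset $M\subset\Lambda$ that differs from $\Lambda_-$ in finitely many elements. It is a Maya diagram in the Hermite case and a pair of Maya diagrams in the Laguerre case. It is *positive* if $M=\Lambda_-\cup S$ with $S\subset\Lambda_+$. For a positive diagram define

$$
q_M=|S|,\qquad \tau_M=\operatorname{Wr}(\varphi_s:s\in S),
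$$

$$
U_M=\frac{\omega^2x^2}{4}-\frac\omega2+\frac g{x^2}+q_M\,\omega-2(\log\tau_M)''.
$$

The empty Wronskian is $1$. The order of the columns will not matter.

**Theorem.** *Let $k\ge1$ be an integer, let $h=kd$, and let $s_1,\dots,s_p\in\Lambda$, in any order and with repetitions allowed.*

**(a)** *A diagram $M$ satisfying*

$$
M\,\triangle\,\{s_1\}\,\triangle\cdots\triangle\,\{s_p\}=M+h \tag{3}
$$

*exists if and only if each class of $\Lambda$ modulo $h$ contains an odd number of terms of the list. It is then unique, and*

$$
M=R(s_1)\,\triangle\cdots\triangle\,R(s_p),\qquad R(s)=\{s-h,\ s-2h,\ \dots\}. \tag{4}
$$

*It is positive if all $s_i$ lie in $\Lambda_+$.*

**(b)** *Suppose that (3) holds with all $s_i\in\Lambda_+$. Put $M_0=M$ and $M_i=M_{i-1}\triangle\{s_i\}$. Let $\sigma_i=1$ if this flip inserts $s_i$, and $\sigma_i=-1$ if it removes $s_i$. Then*

$$
w_i=\sigma_i\,\frac{\omega x}{2}+\left(\log\frac{\tau_{M_{i-1}}}{\tau_{M_i}}\right)' \tag{5}
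$$

*is a rational solution of (1), with*

$$
\Delta=h\omega,\qquad \varepsilon_i=\omega(s_i-s_{i+1})\quad(s_{p+1}=s_1),\qquad \sum_i w_i=\frac{\Delta x}{2}.
$$

*The $w_i$ define successive Darboux transformations taking $U_M$ to $U_M+\Delta$.*

## 3. Proof

### Step 1. Solving the cyclicity equation

Let $X$ be the right side of (4). Since $R(s)+h=R(s)\triangle\{s\}$, the set $X$ satisfies (3). If a diagram $M$ also satisfies (3), then $M\triangle X$ is invariant under translation by $h$. Its real parts are bounded above, so it is empty.

A point of $\Lambda$ far enough to the left lies in $R(s_i)$ exactly when it is congruent to $s_i$ modulo $h$. Hence $X$ is a diagram exactly when the parity condition holds. If all $s_i\in\Lambda_+$, then every point of $\Lambda_-$ is far enough to the left. This proves (a).

### Step 2. A flip is a Darboux transformation

Put $K=\omega x\partial-D$. The term $c_j=(-D/2\omega)^jx^s/j!$ of $\varphi_s$ satisfies $x\partial c_j=(s-2j)c_j$, and $-Dc_{j-1}=2\omega j\,c_j$ for $j\ge1$. Summing over $j$ gives

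$$
K\varphi_s=\omega s\,\varphi_s .
$$

The $\varphi_s$ are nonzero and have distinct eigenvalues, so they are linearly independent. Since they are holomorphic, no $\tau_M$ vanishes identically.

Let $M=\Lambda_-\cup S$ be any positive diagram, and write $q=q_M$. Define an operator $A_M$ by

$$
A_Mf=\frac{\operatorname{Wr}\big((\varphi_t)_{t\in S},\,f\big)}{\tau_M}.
$$

It kills $\varphi_t$ for $t\in S$. Expansion along the last column gives

$$
A_M=\partial^q+a\,\partial^{q-1}+\cdots,\qquad a=-\tau_M'/\tau_M .
$$

A nonzero operator of order less than $q$ cannot kill $q$ independent functions. Therefore:

> $(*)$ If an operator $u\,\partial^q+(\text{lower order})$ kills $\varphi_t$ for all $t\in S$, then it equals $uA_M$.

The commutator $[A_M,K]$ kills these $\varphi_t$, because they are eigenfunctions of $K$. Modulo operators of order less than $q$,

$$
[A_M,\omega x\partial]\equiv q\omega\,\partial^q,\qquad
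[A_M,-\partial^2]\equiv2a'\partial^q,\qquad
[A_M,g/x^2]\equiv0 .
$$

So $(*)$ gives

$$
A_MK=(K+u)A_M,\qquad u=q\omega-2(\log\tau_M)''.
$$

Now take $s\in\Lambda_+\setminus S$ and put $\widetilde M=M\cup\{s\}$. The function $\chi=A_M\varphi_s=\pm\tau_{\widetilde M}/\tau_M$ satisfies $(K+u)\chi=\omega s\chi$. Hence $w=\omega x/2-\chi'/\chi$ satisfies

$$
w^2-w'=\frac{\omega^2x^2}{4}-\frac\omega2+\frac{\chi''-\omega x\chi'}{\chi}=U_M-\omega s .
$$

By the definition of the potentials, $2w'=U_{\widetilde M}-U_M$. Thus also $w^2+w'=U_{\widetilde M}-\omega s$.

Replacing $w$ by $-w$ exchanges the roles of $M$ and $\widetilde M$ in these two equations. They therefore cover removals as well as insertions, and the functions (5) satisfy

$$
w_i^2-w_i'=U_{M_{i-1}}-\omega s_i,\qquad w_i^2+w_i'=U_{M_i}-\omega s_i . \tag{6}
$$

These equations say that $w_i$ defines a Darboux transformation from $U_{M_{i-1}}$ to $U_{M_i}$.

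### Step 3. The chain closes

For any positive diagram $M=\Lambda_-\cup S$ we have $M+d=\Lambda_-\cup B\cup(S+d)$. Since $T$ commutes with $D$, equation (2) shows that $T$ kills $\varphi_b$ for $b\in B$ and sends $\varphi_{t+d}$ to a multiple of $\varphi_t$. So the monic operator $A_MT$, of order $q+d$, kills all the seed functions of $M+d$. By $(*)$,

$$
A_{M+d}=A_M\,T .
$$

As $T$ has no $\partial^{d-1}$ term, comparing coefficients of $\partial^{q+d-1}$ gives $(\log\tau_{M+d})'=(\log\tau_M)'$. Also $q_{M+d}=q_M+d$. Applying this $k$ times and using $M_p=M_0+kd$, we obtain

$$
U_{M_p}=U_{M_0}+h\omega,\qquad \sum_i w_i=\frac{h\omega x}{2}. \tag{7}
$$

Subtract the second equation of (6) for $w_i$ from the first equation for $w_{i+1}$. For $i<p$ the potentials cancel. For $i=p$ they contribute $-h\omega$, by (7). The result is (1).

Finally, each column of $\tau_{M_i}$ is one power of $x$ times a column of Laurent polynomials. Hence $(\log\tau_{M_i})'$ is rational, and so is every $w_i$. ∎

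## 4. The three theorems in their original notation

### 4.1 Cyclic Maya diagrams

In [3], a finite set $N\subset\mathbb N$ stands for the Maya diagram $M=\mathbb Z_{<0}\cup N$. It is *canonical* if $0\notin N$, and every Maya diagram has exactly one canonical translate. A *$p$-cyclic chain with translation $k$* for $N$ is a list of $p$ elements of $\mathbb N$ satisfying (3) with $h=k$. A *block* is a set

$$
(\lambda\mid\mu)_k=\{\lambda,\ \lambda+k,\ \dots,\ \lambda+(\mu-1)k\},\qquad\lambda,\mu\in\mathbb N .
$$

As in the examples of [3], blocks may be empty, and an index that occurs twice is suppressed.

**Corollary 1** ([3, Theorem 1]). *A canonical $N$ has a $p$-cyclic chain with translation $k$ if and only if $j=(p-k)/2\in\mathbb N$ and*

$$
N=(1\mid a_1)_k\,\triangle\cdots\triangle\,(k-1\mid a_{k-1})_k\,\triangle\,(\lambda_1\mid\mu_1)_k\,\triangle\cdots\triangle\,(\lambda_j\mid\mu_j)_k \tag{8}
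$$

*for some $p-1$ parameters $a_l,\lambda_i,\mu_i\in\mathbb N$. Its chains are exactly the orderings of the lists*

$$
0,\quad l+a_lk\ \ (1\le l<k),\quad \lambda_i,\ \lambda_i+\mu_ik\ \ (1\le i\le j) \tag{9}
$$

*attached to such representations.*

*Proof.* We have $R(0)\triangle\cdots\triangle R(k-1)=\mathbb Z_{<0}$ and $R(\lambda)\triangle R(\lambda+\mu k)=(\lambda\mid\mu)_k$. So (4) turns any list (9) into the diagram (8).

Conversely, a chain of a canonical $N$ contains $0$, because $0\in(M+k)\setminus M$. By part (a), it has an odd number of terms in each class modulo $k$. In each class, set aside the least term and pair the others in increasing order. This puts the chain in the form (9). ∎

With this pairing the blocks are disjoint. If the terms of the chain are distinct, then $\lambda_i,\mu_i\ge1$, the $j$ flips at the $\lambda_i$ are removals, and the other $j+k$ flips are insertions. In [3], removals are called positive flips and insertions negative flips.

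### 4.2 Hermite solutions

In the Hermite case put $z=\sqrt{\omega/2}\,x$. The series for $\varphi_n$ is the defining series of a Hermite polynomial:

$$
\varphi_n=\sum_j\frac{n!}{j!\,(n-2j)!}\,\frac{x^{n-2j}}{(-2\omega)^j}\ \propto\ H_n(z).
$$

Thus $\tau_M\propto\mathcal H^N(z):=\operatorname{Wr}_z(H_n:n\in N)$. The Wronskian of the oscillator eigenfunctions $e^{-\omega x^2/4}\varphi_n$ is $e^{-q_M\omega x^2/4}\tau_M$, so $U_M$ is the rational extension $V^{(N)}$ of [3]. Part (b) now reads as follows.

**Corollary 2** ([3, Theorem 2]). *Let $N$ be given by (8), let $\nu_1,\dots,\nu_p$ be any ordering of (9), and let $N_i$ be the result of the first $i$ flips. Then $V^{(N)}$ solves the chain (1), with $\Delta=k\omega$, $\varepsilon_i=\omega(\nu_i-\nu_{i+1})$, $\nu_{p+1}=\nu_1$, and*

$$
w_i=\sigma_i\frac{\omega x}{2}+\sqrt{\frac\omega2}\,\frac{d}{dz}\log\frac{\mathcal H^{N_{i-1}}(z)}{\mathcal H^{N_i}(z)} .
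$$

### 4.3 Laguerre solutions

In the Laguerre case put $z=\omega x^2/2$. For $\beta=\pm\alpha$ and $s=\frac12+\beta+2n$ we have $\kappa_s=4n(n+\beta)$. Hence

$$
\varphi_s=x^s\sum_{j=0}^n\frac{n!}{(n-j)!}\binom{n+\beta}{j}(-z)^{-j}\ \propto\ x^{1/2+\beta}L_n^{\beta}(z).
$$

A pair $N\otimes N'$ of finite subsets of $\mathbb N$, of sizes $m$ and $r$, corresponds to

$$
S=(\tfrac12+\alpha+2N)\cup(\tfrac12-\alpha+2N').
$$

Translating both Maya diagrams by $k$ translates $M$ by $h=2k$. The potential $U_M$ is the rational extension $V^{N\otimes N'}$ of [3] plus the fixed constant $\omega(\alpha+\frac12)$.

The Laguerre pseudo-Wronskian of [3] is the determinant

$$
\mathcal L^{N\otimes N'}=z^{r(\alpha+m+r-1)}\operatorname{Wr}_z\big((L_n^\alpha)_{n\in N},\ (z^{-\alpha}L_l^{-\alpha})_{l\in N'}\big),
$$

written there with the derivatives evaluated and the prefactor absorbed into the last $r$ columns.

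Taking $x^{1/2+\alpha}$ out of each of the $q=m+r$ seed functions contributes $x^{q(1/2+\alpha)}$ to $\tau_M$. Changing the variable from $x$ to $z$ contributes $(\omega x)^{q(q-1)/2}$. Collecting powers of $x$,

$$
\tau_M\propto x^{e(m,r)}\,\mathcal L^{N\otimes N'},\qquad
e(m,r)=\alpha(m-r)+\tfrac12(m-r)^2-2r(r-1). \tag{10}
$$

**Corollary 3** ([3, Theorem 3]). *Let $N$ and $N'$ have the form (8) with the same $k$, and let their lists (9) have lengths $p_1=k+2j_1$ and $p_2=k+2j_2$. Perform all $p=p_1+p_2$ flips in any order $\nu_1,\dots,\nu_p$, and put $\nu_{p+1}=\nu_1$. Let $\mathcal L_i$ be the pseudo-Wronskian after $i$ flips. Then $V^{N\otimes N'}$ solves the chain (1), with $\Delta=2k\omega$,*

$$
\varepsilon_i=2\omega(\nu_i-\nu_{i+1})+
\begin{cases}
0&\text{if both flips act on the same diagram},\\
2\omega\alpha&\text{if }\nu_i\text{ acts on the first and }\nu_{i+1}\text{ on the second},\\
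-2\omega\alpha&\text{if }\nu_i\text{ acts on the second and }\nu_{i+1}\text{ on the first},
\end{cases}
$$

*and*

$$
w_i=\sigma_i\frac{\omega x}{2}+\frac{\gamma_i}{x}+\omega x\,\frac{d}{dz}\log\frac{\mathcal L_{i-1}}{\mathcal L_i}.
$$

*Here $\gamma_i$ is given by the table below, in which $m$ and $r$ are the sizes of the two sets just before the $i$-th flip.*

| | Insertion | Removal |
|---|---|---|
| First diagram | $-(\alpha+m-r+\frac12)$ | $\alpha+m-r-\frac12$ |
| Second diagram | $\alpha+m+3r-\frac12$ | $-(\alpha+m+3r-\frac72)$ |

*Proof.* The combined list satisfies (3) with $h=2k$. Substitute (10) into (5). The table lists $e(m,r)-e(m\pm1,r)$ and $e(m,r)-e(m,r\pm1)$. ∎

**A correction.** Let $m_0,r_0$ be the initial sizes. The statement printed in [3] flips the first diagram first. It uses the table above with $(m,r)=(m_0+i-1,\,r_0)$ in the first row and $(m,r)=(m_0+p_1,\,r_0+i-1)$ in the second. These are not the current sizes in general: every earlier flip is counted as an insertion, and the second row has $i$ in place of $i-p_1$.

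For example, take $N=N'=\varnothing$ and $p=2$. Then $w_1=\omega x/2-(\alpha+\frac12)/x$, so (1) forces $\gamma_2=\alpha+\frac12$. Our table gives this value, whereas the printed formula gives $\alpha+\frac72$. The worked example $(p_1,p_2)=(3,1)$ in [3] uses the current sizes and agrees with Corollary 3.
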